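\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\title{Spectral Norm of Random Matrices with Adaptively Sampled Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entries of a large noisy matrix are often collected one after another, at positions that depend on what has already been seen. For independent entries, the Bandeira--van Handel inequality bounds the spectral norm by a multiple of $\sigma+\kappa\sqrt{\log n}$, where $\sigma^2$ is the largest variance of a row and $\kappa$ is the scale of one entry. For adaptively sampled entries, the matrix Freedman inequality gives only $\sigma\sqrt{\log n}$. We determine the price of adaptivity. We show that the Bandeira--van Handel inequality is false for martingales, that it becomes true after multiplication by $\sqrt{\log\log n}$, and that this factor is optimal. For Gaussian entries and $2\le\sigma^2/\kappa^2\le\log n$, the worst-case norm has exact order $\kappa\sqrt{\log n\,\log(\sigma/\kappa)}$. We apply the results to sparse networks with temporal dependence and adaptively missing links.
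\end{abstract}

\section{Introduction}

Spectral methods for networks and for incomplete matrices rest on a bound for the operator norm of a noise matrix. This bound sets the threshold of a test, the tuning parameter of a low-rank estimator, and the sparsity at which communities can still be recovered. The sharpest available bounds assume that the entries of the noise are independent.

Many ways of collecting data violate this assumption. A crawler decides which pairs of nodes to examine from the links it has already found. A recommender system chooses its next question from earlier answers. In a dynamic network, the probability of a link depends on the previous snapshots. In each case the next noise variable is centered given the past, but its position and its variance are random. The noise matrix is then a martingale. The goal of this paper is to find how much larger its norm can be than in the independent case.

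\subsection{Contributions and comparison with previous results}

Let $X$ be a symmetric $n\times n$ matrix with independent centered entries above the diagonal. Suppose that the variances in each row sum to at most $\sigma^2$, and that each entry is either Gaussian with variance at most $\kappa^2$ or bounded by $\kappa$. \citet{BvH} proved that
\begin{equation}\label{eq:bvh}
\E\|X\|\le C\bigl(\sigma+\kappa\sqrt{\log n}\bigr).
\end{equation}
We study the following question: \textit{does \eqref{eq:bvh} hold when the positions and variances of the entries are chosen adaptively, and if not, what is the smallest factor by which it must be multiplied?}

Inequality \eqref{eq:bvh} belongs to a line of work that includes \citet{Seginer}, \citet{Latala} and \citet{LvHY}. For sparse random graphs, bounds of the same order were obtained by \citet{FO} and \citet{LR}. They hold down to expected degree $\sigma^2\asymp\log n$, the scale of the connectivity threshold, where the two terms of \eqref{eq:bvh} are comparable. \citet{BBvH} and \citet{BrvH} treat general Gaussian matrices and sums of independent matrices. In all of these results the covariance of the matrix is fixed in advance.

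For martingales, the standard tool is the matrix Freedman inequality of \citet{Oliveira} and \citet{Tropp11}. In our setting its leading term is $\sigma\sqrt{\log n}$, which exceeds \eqref{eq:bvh} by a factor $\sqrt{\log n}$ at logarithmic degree. \citet{BGM} prove continuous-time versions for network data and discuss the gap between such bounds and those of Seginer and Lata{\l}a. \citet{MR} give Freedman-type bounds in terms of an intrinsic dimension.

The closest result that we know is the recent comparison theorem of \citet[Theorem 5.2]{Tropp26}. It controls a matrix martingale by one Gaussian matrix whose covariance dominates the predictable covariance. If every position may be selected, however, such a Gaussian matrix needs variance of order $\kappa^2$ in every entry, and its norm is of order $\kappa\sqrt n$. To our knowledge, it was not known whether \eqref{eq:bvh} holds for martingales.

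Our contributions are the following: 1) we prove \eqref{eq:bvh} for adaptively sampled Gaussian or bounded entries with an additional factor $\sqrt{\log\log n}$, with tail bounds that are uniform in time; 2) we construct a sampling rule showing that this factor is necessary; 3) we find the exact order of the worst-case norm for Gaussian entries at all degrees up to $\log n$; 4) we deduce concentration bounds for dependent networks with adaptively missing links.

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the upper and lower bounds, and Section~\ref{sec:networks} applies them to networks. The main proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\odot$ for the entrywise product. The standard basis of $\mathbb R^n$, $n\ge2$, is $e_1,\dots,e_n$. For a pair $p=\{a,b\}$ of distinct nodes, let $\Delta_p=e_ae_b^\top+e_be_a^\top$. A scalar added to a matrix stands for that multiple of the identity. The letter $C$ denotes a universal constant that may change from line to line, and $\asymp$ means equality up to universal constants. For $\delta\in(0,1]$ we set
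$$
L=\log(2n/\delta).
$$

\section{Modeling adaptively sampled matrices}\label{sec:model}

Let $(\cF_t)_{0\le t\le T}$ be a filtration. At step $t$, an $\cF_{t-1}$-measurable pair $p_t$ is selected, and an $\cF_t$-measurable variable $\xi_t$ is added to the corresponding entry:
\begin{equation}\label{eq:model}
X_t=\sum_{r=1}^t\xi_r\Delta_{p_r},\qquad 0\le t\le T.
\end{equation}
A pair may be selected many times, and $T$ is arbitrary. Let $s_t,\ell_t\ge0$ be $\cF_{t-1}$-measurable. We consider two types of noise.
\begin{description}
\item[(G)] $\xi_t=s_tg_t$, where $g_t$ is an $\cF_t$-measurable standard Gaussian variable independent of $\cF_{t-1}$. In this case we put $\ell_t=s_t$.
\item[(B)] $\E[\xi_t\mid\cF_{t-1}]=0$, $\E[\xi_t^2\mid\cF_{t-1}]\le s_t^2$ and $|\xi_t|\le\ell_t$.
\end{description}
The only restriction on the sampling rule is that, for some constants $\sigma,\kappa>0$, almost surely
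\begin{equation}\label{eq:budget}
\max_a\sum_{t:\,a\in p_t}s_t^2\le\sigma^2,
\qquad
\max_p\sum_{t:\,p_t=p}\ell_t^2\le\kappa^2.
\end{equation}
For example, a rule that reveals independent standard Gaussian entries, each at most once and at most $d$ in each row, has $\sigma^2=d$ and $\kappa=1$. We call $\sigma^2/\kappa^2$ the degree.

The matrices \eqref{eq:model} are symmetric with zero diagonal. This is not a restriction. An $n_1\times n_2$ matrix that is updated one entry at a time is the off-diagonal block of such a matrix of size $n_1+n_2$, and the two have the same norm.

\section{The price of adaptivity}\label{sec:main}

\subsection{Upper bounds}

\begin{theorem}\label{th:gauss}
Assume {\rm(G)} and \eqref{eq:budget}. For every $\delta\in(0,1]$, with probability at least $1-\delta$,
\begin{equation}\label{eq:gauss}
\max_{t\le T}\|X_t\|\le C\bigl(\sigma+\kappa\sqrt L\bigr)\sqrt{\log\bigl(3+\min\{\sigma^2/\kappa^2,L\}\bigr)}.
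\end{equation}
Moreover, $\E\|X_T\|$ is at most the right-hand side with $L=\log(2n)$.
\end{theorem}

\begin{theorem}\label{th:bounded}
Assume {\rm(B)} and \eqref{eq:budget}. For every $\delta\in(0,1]$, with probability at least $1-\delta$,
\begin{equation}\label{eq:bounded}
\max_{t\le T}\|X_t\|\le C\bigl(\sigma+\kappa\sqrt L\bigr)\sqrt{\log(3+L)}.
\end{equation}
Moreover, $\E\|X_T\|$ is at most the right-hand side with $L=\log(2n)$.
\end{theorem}

The proof follows the conditional second-moment matrix $\rho_t$ of the final top eigenvector. The expected top eigenvalue is the covariation of $\rho_t$ and $X_t$, so we need to bound the fluctuations of the entry of $\rho_t$ that is being sampled. The entropy of $\rho_t$ alone would give the Freedman bound $\sigma\sqrt L$.

Instead, we split the fluctuation into two parts. The first changes how well one coordinate of the eigenvector can be predicted from the others. It is controlled by ridge regression errors, whose total range is logarithmic in the degree rather than in $n$. The second part rescales the two sampled coordinates. We compare it with the rescaling of their earlier neighbors. This is the main place where entropy is used, and it is spent at a rate inversely proportional to the total mass of those neighbors. Summing over time gives a harmonic series, and hence the logarithm of the degree.

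Bounding martingales through concave functionals on the dual side is a classical idea \citep{Pisier,RS}. Following the covariance of a progressively revealed vector is familiar from stochastic localization \citep{Eldan}.

\subsection{Lower bounds}

\begin{theorem}\label{th:lower}
There is a universal $n_0$ such that the following holds for $n\ge n_0$. Suppose that either
\begin{enumerate}
\item[(i)] the entries are independent standard Gaussian variables and $2\le d\le\log n$, or
\item[(ii)] the entries are independent uniform signs and $d=\log n$.
\end{enumerate}
Then there is an adaptive rule that reveals each entry at most once, and at most $d$ entries in each row, such that the matrix $X_T$ of revealed entries satisfies
$$
\P\Bigl\{\|X_T\|\ge\tfrac17\sqrt{\log n\,\log d}\Bigr\}\ge1-\frac1n .
$$
\end{theorem}

The rule is a tournament between groups of nodes. In each round it pairs the surviving groups, reveals the entries between the two groups of each pair, and keeps their union only if these entries have a large sum. Gaining $g$ in the top eigenvalue reduces the number of survivors by a factor $e^{-O(g^2)}$. The degree allows $J\asymp\log d$ rounds, and $n$ nodes allow $Jg^2\asymp\log n$. The total gain $Jg$ is therefore of order $\sqrt{\log n\log d}$.

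Combining the three theorems answers the question of the introduction.

\begin{corollary}[\textbf{Optimal factor}]\label{cor:opt}
Let $C_n$ be the smallest number such that
$$
\E\|X_T\|\le C_n\bigl(\sigma+\kappa\sqrt{\log n}\bigr)
$$
for all $\sigma,\kappa,T$ and all matrices \eqref{eq:model} satisfying \eqref{eq:budget}. Under either {\rm(G)} or {\rm(B)}, for $n\ge n_0$,
$$
C_n\asymp\sqrt{\log\log n}.
$$
Under {\rm(G)}, for given $\sigma,\kappa$ with $2\le\sigma^2/\kappa^2\le\log n$, the supremum over all horizons and sampling rules satisfies
$$
\sup\E\|X_T\|\asymp\kappa\sqrt{\log n\,\log(\sigma/\kappa)} .
$$
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{th:gauss} and~\ref{th:bounded}. For the lower bounds, multiply the matrices of Theorem~\ref{th:lower} by $\kappa$, taking $d=\log n$ for the first claim and $d=\sigma^2/\kappa^2$ for the second.
\end{proof}

\begin{remark}
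Keep the positions selected in Theorem~\ref{th:lower} and fill them with fresh independent entries. By \eqref{eq:bvh}, the new matrix has expected norm $O(\sqrt{\log n})$. The additional factor thus comes entirely from the dependence between positions and values.
\end{remark}

\begin{remark}
Corollary~\ref{cor:opt} determines the best factor that is valid for all degrees. We do not claim that \eqref{eq:gauss} and \eqref{eq:bounded} are attained when $\sigma^2/\kappa^2$ is much larger than $\log n$. In that range our upper and lower bounds do not match.
\end{remark}

\section{Application to networks with missing links}\label{sec:networks}

We first consider a sequence $Y^1,\dots,Y^m$ of observed adjacency matrices, with unobserved links recorded as zeros. Assume that, given the past, the entries $Y^k_{ab}$, $a<b$, are independent Bernoulli variables with parameters $P^k_{ab}$. The symmetric zero-diagonal matrix $P^k$ may depend on the past in an arbitrary way. It accounts for both the dynamics of the network and the sampling of its links.

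\begin{corollary}\label{cor:dynamic}
Assume that $\max_{k,a}\sum_bP^k_{ab}\le\omega$ almost surely, and let $c_1,\dots,c_m$ be real numbers with $\sum_kc_k^2\le1$. With probability at least $1-\delta$,
\begin{equation}\label{eq:net}
\Bigl\|\sum_{k=1}^mc_k(Y^k-P^k)\Bigr\|\le C\bigl(\sqrt\omega+\sqrt L\bigr)\sqrt{\log(3+L)}.
\end{equation}
\end{corollary}

\begin{proof}
Reveal the entries of each snapshot one at a time. Condition (B) holds with $\xi=c_k(Y^k_{ab}-P^k_{ab})$, $s^2=c_k^2P^k_{ab}$ and $\ell=|c_k|$. Then \eqref{eq:budget} holds with $\sigma^2=\omega$ and $\kappa=1$, and Theorem~\ref{th:bounded} applies.
\end{proof}

The weights may be those of a normalized average, a two-sample contrast or a cumulative sum statistic. For $\omega\asymp\log n$ and $\delta=1/n$, the bound is of order $\sqrt{\log n\log\log n}$, whereas the matrix Freedman inequality gives order $\log n$.

Next, consider a single graph with independent edges, adjacency matrix $A$ and mean $\Theta$. A crawler queries pairs adaptively, each at most once. Let $\Omega$ be the symmetric indicator matrix of the queried pairs.

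\begin{corollary}\label{cor:crawl}
If $\max_a\sum_b\Omega_{ab}\Theta_{ab}\le\omega$ almost surely, then, with probability at least $1-\delta$, the norm $\|\Omega\odot(A-\Theta)\|$ is at most the right-hand side of \eqref{eq:net}. Conversely, for $n\ge n_0$ and $\Theta_{ab}=1/2$, $a\ne b$, there is a crawler with $\omega=\frac12\log n$ for which this norm is at least $\frac1{14}\sqrt{\log n\log\log n}$ with probability at least $1-1/n$.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{th:bounded} with $\sigma^2=\omega$ and $\kappa=1$. For the second, apply Theorem~\ref{th:lower}(ii) to the signs $2A_{ab}-1$.
\end{proof}

In particular, a spectral goodness-of-fit test that uses the threshold $C(\sqrt\omega+\sqrt{\log n})$ from the independent theory can have type I error tending to one under adaptive sampling, whatever the constant $C$. The threshold in \eqref{eq:net} keeps the level for every crawler.

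\appendix

\section{Upper bound results}\label{app:upper}

\subsection{General idea of the proof}

For a nonnegative integrable random variable $Y$, let
$$
\cM_\delta(Y)=\sup\{\E[WY]:\ 0\le W\le1/\delta,\ \E W\le1\}.
$$
This functional is monotone and subadditive, and $\cM_1(Y)=\E Y$. Replacing $W$ by a conditional expectation shows that $\cM_\delta(Y)$ depends only on the law of $Y$, and that it does not increase when $Y$ is replaced by a conditional expectation. Also,
\begin{equation}\label{eq:cvar}
\P\{Y>\cM_\delta(Y)\}\le\delta.
\end{equation}
Indeed, if this event $A$ had larger probability, $W=\one_A/\P(A)$ would contradict the definition.

We first work in continuous time. Let $(B_t)_{0\le t\le T}$ be a standard Brownian motion. Let $(\cF_t)$ be the augmented filtration generated by $B$ and by an independent initial $\sigma$-field, and write $\E_t=\E[\,\cdot\mid\cF_t]$. Let $(p_t,s_t)$ be predictable, with $s_t\ge0$ bounded. For $a\ne b$ put
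$$
\mu_{ab}(t)=s_t^2\one_{\{p_t=\{a,b\}\}},\qquad \tau_{ab}(t)=\int_0^t\mu_{ab}(r)\dd r .
$$

\begin{proposition}\label{pr:core}
Let $d\ge3$. Assume that $\tau_{ab}(T)\le1$ and $\sum_{b\ne a}\tau_{ab}(T)\le d$ for all $a$ and $b\ne a$. Then $X=\int_0^Ts_t\Delta_{p_t}\dd B_t$ satisfies
$$
\cM_\delta(\|X\|)\le C\sqrt{(d+L)\log d}.
$$
\end{proposition}

Since $\tr X=0$, we have $\|X\|\le\lambda_{\max}(X)+\lambda_{\max}(-X)$, and both terms are nonnegative. Replacing $B$ by $-B$ exchanges them. It is therefore enough to bound $\E[W\lambda_{\max}(X)]$ for an $\cF_T$-measurable $W$ with $0\le W\le1/\delta$ and $\E W\le1$.

Let $u$ be a measurable unit top eigenvector of $X$, and define
$$
\rho_T=Wuu^\top+\frac1n,\qquad \rho_t=\E_t\rho_T .
$$
The eigenvalues of $\rho_t$ lie in $[1/n,2/\delta]$, and $\E\tr\rho_t\le2$. By martingale representation, $\mathrm d\rho_t=\Lambda_t\dd B_t$ for a symmetric predictable square-integrable process $\Lambda$. We write
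$$
U_a=(\rho_T)_{aa},\qquad D_a=(\rho_t)_{aa}=\E_tU_a,\qquad h_a=(\Lambda_t)_{aa}/D_a,
$$
and often omit $t$. It\^o's isometry and $\tr X=0$ give
\begin{equation}\label{eq:dual}
\E[W\lambda_{\max}(X)]=\E\tr(X\rho_T)=\E\int_0^T\sum_{a\ne b}\sqrt{\mu_{ab}}\,\Lambda_{ab}\dd t .
\end{equation}
Here and below, $\sum_{a\ne b}$ runs over ordered pairs. At each time at most two of the $\mu_{ab}$ are nonzero. Hence, for nonnegative processes $G_{ab}$ and $G$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\E\int_0^T\sum_{a\ne b}\sqrt{\mu_{ab}G_{ab}G}\dd t
\le\Bigl(\E\int_0^T\sum_{a\ne b}\mu_{ab}G_{ab}\dd t\Bigr)^{1/2}\Bigl(2\,\E\int_0^TG\dd t\Bigr)^{1/2}.
\end{equation}
By the tower property,
\begin{equation}\label{eq:var}
\E\int_0^T\sum_{a\ne b}\mu_{ab}(D_a+D_b)\dd t=2\,\E\sum_aU_a\sum_{b\ne a}\tau_{ab}(T)\le4d .
\end{equation}

\subsection{Entropy and regression errors}

Let $\Psi$ be a smooth function on positive definite matrices. We denote by $\Psi'$ and $\Psi''$ the first two derivatives of $x\mapsto\Psi(\rho+x\Lambda)$ at $0$. Since $\rho_t$ stays in a compact set of positive definite matrices, It\^o's formula gives
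\begin{equation}\label{eq:ito}
\E\int_0^T(-\Psi'')\dd t=2\,\E[\Psi(\rho_0)-\Psi(\rho_T)].
\end{equation}

Let $x_i$ be the eigenvalues of $\rho$, and let $\tilde\Lambda_{ij}$ be the entries of $\Lambda$ in an orthonormal eigenbasis of $\rho$. Define
$$
F=\sum_{i,j}\frac{2\tilde\Lambda_{ij}^2}{x_i+x_j}.
$$
This is the quantum Fisher information of $\rho$ in the direction $\Lambda$.

\begin{lemma}\label{lem:fisher}
We have $\E\int_0^TF\dd t\le4L$. Moreover, for all vectors $v,w$,
\begin{equation}\label{eq:fisher}
(v^\top\Lambda w)^2\le\frac F2\bigl(\|v\|^2\,w^\top\rho w+\|w\|^2\,v^\top\rho v\bigr),
\qquad \sum_cD_ch_c^2\le F .
\end{equation}
\end{lemma}

\begin{proof}
For $\Psi(\rho)=-\tr\rho\log\rho$, the Daleckii--Krein formula \citep[Chapter V]{Bhatia} gives
$$
-\Psi''=\sum_{i,j}\tilde\Lambda_{ij}^2\,\frac{\log x_i-\log x_j}{x_i-x_j},
$$
where the quotient is $1/x_i$ if $x_i=x_j$. This is at least $F$, because the logarithmic mean is at most the arithmetic mean. Also $\Psi(\rho_0)\le\tr\rho_0\log n$ and $-\Psi(\rho_T)\le\tr\rho_T\log(2/\delta)$. The first claim follows from \eqref{eq:ito}.

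The first inequality in \eqref{eq:fisher} is Cauchy--Schwarz in the eigenbasis. In the same way, $(\tr\Lambda Y)^2\le F\tr\rho Y^2$ for symmetric $Y$. For $Y=\operatorname{diag}(h_1,\dots,h_n)$, both traces equal $\sum_cD_ch_c^2$, which proves the second inequality.
\end{proof}

For a node $a$ and $\eps>0$, define the vectors
$$
y_a=\eps(\rho+\eps)^{-1}e_a,\qquad v_a=e_a-y_a=\rho(\rho+\eps)^{-1}e_a,\qquad
\psi_a=\eps\,\partial_\eps y_a=\eps\rho(\rho+\eps)^{-2}e_a,
$$
and the numbers
$$
V_a=v_a^\top\rho v_a,\qquad K_a=V_a+\eps\|v_a\|^2=e_a^\top\rho^2(\rho+\eps)^{-1}e_a .
$$
Both $V_a$ and $K_a$ decrease in $\eps$, and
\begin{equation}\label{eq:K}
V_a\le K_a\le D_a,\qquad \|v_a\|^2\le K_a/\eps,\qquad -\eps\,\partial_\eps K_a=K_a-V_a .
\end{equation}
Next, let
$$
N_a=\Lambda-h_a\rho,\qquad H_a=\|(\rho+\eps)^{-1/2}N_ay_a\|^2,\qquad m_a=y_a^\top N_ay_a .
$$
Note that $e_a^\top N_ae_a=0$, and that for every vector $w$,
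\begin{equation}\label{eq:H}
(y_a^\top N_aw)^2\le H_a\;w^\top(\rho+\eps)w .
\end{equation}
We collect these quantities over a range of values of $\eps$:
$$
\cH=\sum_a\Biggl[\int_0^{3d^4}H_a(\gamma D_a)\frac{\mathrm d\gamma}\gamma
+\frac1{\log d}\int_d^{d^3}\frac{m_a(\gamma D_a)^2}{K_a(\gamma D_a)}\frac{\mathrm d\gamma}\gamma\Biggr].
$$

\begin{lemma}\label{lem:ridge}
We have $\E\int_0^T\cH\dd t\le C\log d$.
\end{lemma}

\begin{proof}
Fix $a$ and $\gamma>0$, let $\eps=\gamma D_a$, and omit the index $a$ from $D,h,y,K,N,H,m$. Consider the ridge regression error
$$
R(\rho)=\min_v\bigl\{(e_a-v)^\top\rho(e_a-v)+\gamma\rho_{aa}\|v\|^2\bigr\}.
$$
The minimizer is $v_a$, so $R=D-K$. Taking $v=0$ and $v=e_a$ shows that $0\le R\le\min\{1,\gamma\}D$.

Replace $\rho$ by $\rho+x\Lambda$ in the objective, which is affine in $x$. At $(x,v)=(0,v_a)$, its Hessian in $v$ is $2(\rho+\eps)$. Its mixed derivative is $-2\Lambda y+2h\eps v_a=-2Ny$, since $\eps v_a=\rho y$. Therefore
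$$
R'=y^\top\Lambda y+h\eps\|v_a\|^2=m+hR,\qquad R''=-2H .
$$
By \eqref{eq:ito},
\begin{equation}\label{eq:r1}
\E\int_0^TH_a(\gamma D_a)\dd t\le\min\{1,\gamma\}\,\E U_a .
\end{equation}

Now let $\beta=K/D$. The spectral measure of $\rho$ at $e_a$ has mean $D$, and $x\mapsto x^2/(x+\eps)$ is convex. Jensen's inequality thus gives $1/(1+\gamma)\le\beta\le1$. On this interval, the function $\varphi(\beta)=-\beta\log((1+\gamma)\beta)$ satisfies
$$
-\log(1+\gamma)\le\varphi\le0,\qquad \dot\varphi\le-1,\qquad \ddot\varphi=-1/\beta,
$$
where dots denote derivatives in $\beta$. We have $D\beta'=K'-hK=-m$ and $K''=2H$. Since $D$ is linear in $\rho$, the function $\Psi=D\varphi(\beta)$ satisfies
$$
\Psi''=D\,\ddot\varphi(\beta)(\beta')^2+\dot\varphi(\beta)K''\le-m^2/K .
$$
By \eqref{eq:ito},
\begin{equation}\label{eq:r2}
\E\int_0^T\frac{m_a(\gamma D_a)^2}{K_a(\gamma D_a)}\dd t\le2\log(1+\gamma)\,\E U_a .
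\end{equation}
To finish, integrate \eqref{eq:r1} and \eqref{eq:r2} over the ranges in the definition of $\cH$, and use $\sum_a\E U_a\le2$.
\end{proof}

\subsection{Bound on a single entry}

The two lemmas of this subsection are deterministic. They hold for every positive definite $\rho$ and every symmetric $\Lambda$. Put
$$
\Gamma=\cH+F/d .
$$

\begin{lemma}\label{lem:tail}
If $\eps\ge d^3D_a$, then $h_a^2V_a(\eps)\le12\,\Gamma$.
\end{lemma}

\begin{proof}
Omit the index $a$. By monotonicity, it is enough to treat $V_0=V(d^3D)$. If $V_0\le D/d$, then $h^2V_0\le F/d$ by \eqref{eq:fisher}. So assume $V_0>D/d$, and evaluate all quantities at $\eps=\gamma D$ with $\gamma\in[d,d^3]$. By \eqref{eq:K},
$$
\int_d^{d^3}\Bigl(1-\frac VK\Bigr)\frac{\mathrm d\gamma}\gamma=\log\frac{K(dD)}{K(d^3D)}\le\log\frac D{V_0}\le\log d .
$$
The interval has measure $2\log d$, and $V\ge V_0$ on it. Hence
\begin{equation}\label{eq:avg}
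\int_d^{d^3}\frac{V^2}K\frac{\mathrm d\gamma}\gamma\ge V_0\log d .
\end{equation}

Since $y+v=e_a$ and $e_a^\top Ne_a=0$, we have
$$
hV=v^\top\Lambda v-v^\top Nv=v^\top\Lambda v+2y^\top Nv+m .
$$
By \eqref{eq:fisher} and \eqref{eq:K}, $(v^\top\Lambda v)^2\le F\|v\|^2V\le FK/d$. By \eqref{eq:H}, $(y^\top Nv)^2\le HK$. It follows that
$$
h^2V^2/K\le3\bigl(F/d+4H+m^2/K\bigr).
$$
Integrating and using \eqref{eq:avg} and $\log d\ge1$, we get $h^2V_0\le6F/d+12\cH$.
\end{proof}

\begin{lemma}\label{lem:entry}
For all $a\ne b$,
$$
|\Lambda_{ab}|\le C\sqrt{(D_a+D_b)\Gamma}+\one_{\{d^{-5}\le D_a/D_b\le d^5\}}\bigl(|h_a|+|h_b|\bigr)|\rho_{ab}| .
$$
\end{lemma}

\begin{proof}
We may assume $D_b\le D_a$. The interval $[d^4D_b,3d^4D_b]$ has measure $\log3>1$ under $\mathrm d\eps/\eps$. It therefore contains a point $\eps_*$ with $H_a(\eps_*)+H_b(\eps_*)\le\cH$. Outside integrals, all quantities below are evaluated at $\eps_*$.

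\medskip\noindent\textit{Step 1. Decomposition.} For a symmetric matrix $A$, let
$$
I_{ab}(A)=y_a^\top Av_b+\int_0^{\eps_*}y_a(\eps)^\top A\psi_b(\eps)\frac{\mathrm d\eps}\eps .
$$
Expand $e_a=y_a+v_a$ and $e_b=y_b+v_b$, and write $y_a^\top Ay_b$ as the integral of its derivative in $\eps$. Since $y_a(0)=y_b(0)=0$, this gives
$$
A_{ab}=v_a^\top Av_b+I_{ab}(A)+I_{ba}(A).
$$
For $A=\rho$, the last two terms are the $(a,b)$ and $(b,a)$ entries of the same function of $\rho$. Both therefore equal
$$
q=\tfrac12\bigl(\rho_{ab}-v_a^\top\rho v_b\bigr).
$$
Taking $A=\Lambda$ and using $\Lambda=N_a+h_a\rho=N_b+h_b\rho$, we obtain
\begin{equation}\label{eq:dec}
\Lambda_{ab}=v_a^\top\Lambda v_b+I_{ab}(N_a)+I_{ba}(N_b)+(h_a+h_b)q .
\end{equation}

\medskip\noindent\textit{Step 2. The first three terms.} By \eqref{eq:fisher} and \eqref{eq:K},
$$
(v_a^\top\Lambda v_b)^2\le FD_aD_b/\eps_*\le D_aF/d^4 .
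$$
From $\int_0^\infty\eps x^2(x+\eps)^{-3}\dd\eps=x/2$ we get $\int_0^\infty\psi_b^\top(\rho+\eps)\psi_b\dd\eps/\eps=D_b/2$. Also $\int_0^{\eps_*}H_a\dd\eps/\eps\le\cH$, because $\eps_*\le3d^4D_a$. Thus \eqref{eq:H} and Cauchy--Schwarz yield
$$
|I_{ab}(N_a)|\le\sqrt{\cH K_b}+\sqrt{\cH D_b/2}\le2\sqrt{\cH D_b}.
$$
Since $\eps_*\le3d^4D_b$, the same argument gives $|I_{ba}(N_b)|\le2\sqrt{\cH D_a}$.

\medskip\noindent\textit{Step 3. The last term when $D_a>d^5D_b$.} The number $2q$ is the $(a,b)$ entry of $\rho-\rho^3(\rho+\eps_*)^{-2}$. This matrix is positive semidefinite, and it is bounded above by both $\rho$ and $2\eps_*$. Hence $4q^2\le2\eps_*D_b$. By \eqref{eq:fisher}, $h_a^2$ and $h_b^2$ are at most $F/D_b$. Therefore
$$
(h_a+h_b)^2q^2\le2\eps_*F\le6d^4D_bF\le6D_aF/d .
$$

\medskip\noindent\textit{Step 4. The last term when $D_a\le d^5D_b$.} Here we use $2|q|\le|\rho_{ab}|+\sqrt{V_aV_b}$. Lemma~\ref{lem:tail} gives $h_b^2V_aV_b\le12D_a\Gamma$. If $D_a\le dD_b$, then $\eps_*\ge d^3D_a$, and the same lemma gives $h_a^2V_aV_b\le12D_b\Gamma$. If $D_a>dD_b$, then $h_a^2V_aV_b\le FD_b\le D_aF/d$ by \eqref{eq:fisher}. Substituting these bounds in \eqref{eq:dec} proves the lemma.
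\end{proof}

\subsection{Comparison with earlier neighbors}

It remains to control the last term in Lemma~\ref{lem:entry}. The direct bound $h_a^2\le F/D_a$ would cost $\sqrt{dL}$. We improve on it by replacing $h_a$ with an average of $h_c$ over the nodes $c$ that have already been sampled together with $a$.

\begin{lemma}\label{lem:neighbors}
Under the assumptions of Proposition~\ref{pr:core},
$$
\E\int_0^T\sum_{a\ne b}\sqrt{\mu_{ab}}\;\one_{\{D_b\le d^5D_a\}}|h_a\rho_{ab}|\dd t\le C\sqrt{(d+L)\log d}.
$$
\end{lemma}

\begin{proof}
Set $\tau_{aa}=1$, and define the $\cF_T$-measurable variables
$$
U_c^a=\min\{U_c,d^6U_a\},\qquad Z_a(t)=\sum_c\tau_{ac}(t)U_c^a,\qquad Y_{ac}(t)=U_c^a\sqrt{U_a/Z_a(t)} .
$$
The function $Z_a$ increases from $Z_a(0)=U_a$, with derivative $\sum_{b\ne a}\mu_{ab}U_b^a$. Since $\sum_{a\ne c}\tau_{ac}(T)\le d$ for each $c$,
\begin{equation}\label{eq:Z}
\E\sum_a\bigl(Z_a(T)-U_a\bigr)\le2d .
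\end{equation}
We will twice use the inequality
\begin{equation}\label{eq:log}
x\log(z/x)\le x\log d+z/d,\qquad x,z>0,
\end{equation}
which follows from $\log y\le y$ with $y=z/(dx)$.

\medskip\noindent\textit{Step 1. Averaging.} We have $|(\rho_T)_{ab}|\le\sqrt{U_aU_b}\le\sqrt{U_aU_b^a}+d^{-3}U_b$. Hence
$$
|\rho_{ab}|\le\E_t\sqrt{U_aU_b^a}+d^{-3}D_b .
$$
If $D_b\le d^5D_a$, then $|h_a|d^{-3}D_b\le\sqrt{D_bF/d}$ by \eqref{eq:fisher}.

The weights $\pi_c=\tau_{ac}(t)U_c^a/Z_a(t)$ sum to one and satisfy $\pi_c\le U_c/Z_a(t)$. The triangle inequality in $L^2(\pi)$ gives
$$
|h_a|\le\Bigl(\frac{\sum_cU_ch_c^2}{Z_a(t)}\Bigr)^{1/2}+\Bigl(\sum_c\pi_c(h_a-h_c)^2\Bigr)^{1/2}.
$$
Multiply by $\sqrt{U_aU_b^a}$, take $\E_t$, and apply Cauchy--Schwarz to each term. The numbers $h_c$ are $\cF_t$-measurable, so $\E_t\sum_cU_ch_c^2\le F$. Also $U_aU_b^a\pi_c=Y_{ab}(t)\,\tau_{ac}(t)Y_{ac}(t)$. On the event $\{D_b\le d^5D_a\}$ we obtain
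\begin{equation}\label{eq:three}
|h_a\rho_{ab}|\le\sqrt{\frac{D_bF}d}+\sqrt{F\;\E_t\frac{U_aU_b^a}{Z_a(t)}}+\sqrt{Q\;\E_tY_{ab}(t)},
\end{equation}
where
$$
Q=\sum_{a\ne c}\tau_{ac}(t)\,\E_t[Y_{ac}(t)]\,(h_a-h_c)^2 .
$$

\medskip\noindent\textit{Step 2. Two integrals along the sampling rule.} The $\mu_{ab}$ are adapted, so the tower property removes $\E_t$ from the following integrals. By \eqref{eq:Z} and \eqref{eq:log},
\begin{equation}\label{eq:harm}
\E\int_0^T\sum_{a\ne b}\mu_{ab}\,\E_t\frac{U_aU_b^a}{Z_a(t)}\dd t=\E\sum_aU_a\log\frac{Z_a(T)}{U_a}\le2\log d+4 .
\end{equation}
By $\sqrt z-\sqrt x\le\sqrt{z-x}$, Cauchy--Schwarz and \eqref{eq:Z},
\begin{equation}\label{eq:root}
\E\int_0^T\sum_{a\ne b}\mu_{ab}\,\E_tY_{ab}(t)\dd t=2\,\E\sum_a\sqrt{U_a}\bigl(\sqrt{Z_a(T)}-\sqrt{U_a}\bigr)\le4\sqrt d .
\end{equation}

\medskip\noindent\textit{Step 3. The integral of $Q$.} Fix $a\ne c$ and $r\in[0,T]$. The martingale $J_t=\E_tY_{ac}(r)$ is bounded above and away from zero. Write $\mathrm dJ_t=J_tk_t\dd B_t$. By It\^o's formula, the process
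$$
G_t=J_t\log\frac{J_t}{\sqrt{D_a(t)D_c(t)}}
$$
is the sum of a martingale and a term with drift
$$
\tfrac14J_t\bigl[(k_t-h_a)^2+(k_t-h_c)^2\bigr]\ge\tfrac18J_t(h_a-h_c)^2 .
$$
Since $Y_{ac}(r)/\sqrt{U_aU_c}\le\sqrt{U_c^a/Z_a(r)}\le d^3$, we have $\E_rG_T\le3J_r\log d$. By \eqref{eq:log}, $-G_r\le J_r\log d+(D_a(r)+D_c(r))/(2d)$. Therefore
\begin{equation}\label{eq:pair}
\E_r\int_r^TJ_t(h_a-h_c)^2\dd t\le32\,\E_r[Y_{ac}(r)]\log d+\frac4d\bigl(D_a(r)+D_c(r)\bigr).
\end{equation}

For $r\le t$ we have $Y_{ac}(t)\le Y_{ac}(r)$. Hence
$$
\tau_{ac}(t)\,\E_tY_{ac}(t)\le\int_0^t\mu_{ac}(r)\,\E_tY_{ac}(r)\dd r .
$$
Insert this in the definition of $Q$ and exchange the integrals. Applying \eqref{eq:pair}, and then \eqref{eq:root} and \eqref{eq:var}, gives
\begin{equation}\label{eq:Q}
\E\int_0^TQ\dd t\le128\sqrt d\log d+16 .
\end{equation}

\medskip\noindent\textit{Step 4. Conclusion.} Apply \eqref{eq:cs} to each term of \eqref{eq:three}. By \eqref{eq:var} and Lemma~\ref{lem:fisher}, the first term contributes at most $C\sqrt L$. By \eqref{eq:harm} and Lemma~\ref{lem:fisher}, the second contributes at most $C\sqrt{L\log d}$. By \eqref{eq:root} and \eqref{eq:Q}, the third contributes at most $C\sqrt{d\log d}$.
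\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Proposition~\ref{pr:core}]
Insert Lemma~\ref{lem:entry} in \eqref{eq:dual}. Lemmas~\ref{lem:fisher} and~\ref{lem:ridge} give $\E\int_0^T\Gamma\dd t\le C(\log d+L/d)$. By \eqref{eq:cs} and \eqref{eq:var}, the first term of Lemma~\ref{lem:entry} contributes at most $C\sqrt{d\log d+L}$. By symmetry in $a$ and $b$, the second contributes at most twice the quantity bounded in Lemma~\ref{lem:neighbors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
The law of $(p_t,s_t,g_t)_{t\le T}$ can be generated recursively. Draw $(p_t,s_t)$ from its conditional law given the earlier triples, using a fresh uniform variable $\zeta_t$, and then draw $g_t$ independently. We may thus assume that $g_t=B_t-B_{t-1}$, and that $(p_t,s_t)$ is a function of $g_1,\dots,g_{t-1}$ and of a sequence $\zeta$ independent of $B$. Put $\zeta$ in the initial $\sigma$-field and hold $(p_t,s_t)$ constant on $(t-1,t]$. Then $X_T$ is a stochastic integral as in Proposition~\ref{pr:core}.

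Let
$$
\bar\kappa=\max\{\kappa,\sigma/\sqrt L\},\qquad d=3+\sigma^2/\bar\kappa^2=3+\min\{\sigma^2/\kappa^2,L\}.
$$
The proposition applies to $X_T/\bar\kappa$. Since $d\le3+L$ and $L>1$, it gives
\begin{equation}\label{eq:Mg}
\cM_\delta(\|X_T\|)\le C\bar\kappa\sqrt{L\log d}\le C\bigl(\sigma+\kappa\sqrt L\bigr)\sqrt{\log d}=:z .
\end{equation}
The case $\delta=1$ is the bound on the expectation. For \eqref{eq:gauss}, stop the martingale at the first time that its norm exceeds $z$. The stopped martingale still satisfies (G) and \eqref{eq:budget}, so \eqref{eq:Mg} and \eqref{eq:cvar} apply to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
By the same stopping argument, it suffices to bound $\cM_\delta(\|X_T\|)$ by the right-hand side of \eqref{eq:bounded}.

\medskip\noindent\textit{Step 1. Signs.} Suppose first that $\xi_t=s_t\theta_t$, where $\theta_t$ is a uniform sign independent of $\cF_{t-1}$, and that $\ell_t=s_t$. As above, we may assume that $(p_t,s_t)$ is a function of $\zeta$ and $\theta_1,\dots,\theta_{t-1}$. We may also take $\theta_t=\operatorname{sign}g_t$ for independent standard Gaussian variables $g_t$. Then
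$$
X_T=\sqrt{\pi/2}\;\E\Bigl[\sum_ts_tg_t\Delta_{p_t}\Bigm|\zeta,\theta_1,\dots,\theta_T\Bigr].
$$
By Jensen's inequality, \eqref{eq:Mg} holds for $X_T$ with a larger constant.

\medskip\noindent\textit{Step 2. Symmetrization.} In the general case we use a decoupled tangent sequence \citep[Chapter 6]{dlPG}. Let $\zeta'_t$ be independent uniform variables, independent of $\cF_T$. Use $\zeta'_t$ to draw $\xi'_t$ from the conditional law of $\xi_t$ given $\cF_{t-1}$. Put
$$
\eta_t=\xi_t-\xi_t',\qquad \widetilde X=\sum_t\eta_t\Delta_{p_t}.
$$
Since $\E[\widetilde X\mid\cF_T]=X_T$, we have $\cM_\delta(\|X_T\|)\le\cM_\delta(\|\widetilde X\|)$.

Given $\cF_{t-1}$ and $\zeta'_1,\dots,\zeta'_{t-1}$, the variables $\xi_t$ and $\xi'_t$ are independent and identically distributed. So $\eta_t$ is conditionally symmetric, its conditional variance is at most $2s_t^2$, and $|\eta_t|\le2\ell_t$. Reveal $|\eta_t|$ before its sign, using an independent sign when $\eta_t=0$. Then $\widetilde X$ has the form treated in Step 1, with coefficients $|\eta_t|$. For each pair, the squares of these coefficients sum to at most $4\kappa^2$.

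\medskip\noindent\textit{Step 3. Row sums.} Let $S_a=\sum_{t:\,a\in p_t}\eta_t^2$. We have $\eta_t^2\le4\kappa^2$, and $e^x\le1+2x$ on $[0,1]$. Successive conditioning therefore gives $\E\exp(S_a/(4\kappa^2))\le\exp(\sigma^2/\kappa^2)$. Set $\tilde\sigma^2=4\sigma^2+8\kappa^2L$. The event $A=\{\max_aS_a>\tilde\sigma^2\}$ satisfies
$$
\P(A)\le ne^{-2L}=\delta^2/(4n).
$$

Let $\widehat X$ be the sum $\widetilde X$, stopped just before the first step that would make a row sum exceed $\tilde\sigma^2$. This decision is predictable in the filtration of Step 2. Hence Step 1 applies to $\widehat X$, with parameters $\tilde\sigma$ and $2\kappa$. Outside $A$ we have $\widehat X=\widetilde X$. Finally, $\E\|\widetilde X\|_F^2=2\sum_t\E\eta_t^2\le2n\sigma^2$, so
$$
\cM_\delta(\|\widetilde X\|\one_A)\le\delta^{-1}\sqrt{2n\sigma^2\,\P(A)}\le\sigma .
$$
We conclude that $\cM_\delta(\|X_T\|)\le C(\tilde\sigma+2\kappa\sqrt L)\sqrt{\log(3+L)}+\sigma$, as required.
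\end{proof}

\section{Lower bound results}\label{app:lower}

We use the reverse Chernoff bound of \citet{KY} in the following form. If $S$ is a sum of $N$ independent uniform signs, $0<x\le1/2$ and $x^2N\ge6$, then
\begin{equation}\label{eq:ky}
\P\{S\ge xN\}\ge\exp(-9x^2N/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Throughout, $n$ is larger than a universal constant.

\medskip\noindent\textit{Step 1. Choice of parameters.} In case (i), let $k_0=1$. In case (ii), let $k_0=\lceil\sqrt{\log n}\rceil$. In both cases put
$$
J=\lfloor\log_2(d/k_0)\rfloor,\qquad g=\sqrt{\frac{\log n}{20J}},\qquad q=e^{-5g^2}.
$$
Then $k_02^J\le d\le\log n$, $J\ge\frac12\log d$, $g^2\ge6$ and $q^J=n^{-1/4}$.

For $k\ge k_0$, a sum $S$ of $k^2$ fresh entries satisfies
\begin{equation}\label{eq:succ}
\P\{S\ge gk\}\ge q .
\end{equation}
In case (i), this holds because a standard Gaussian variable lies in $[g,g+1]$ with probability at least $(2\pi)^{-1/2}e^{-(g+1)^2/2}\ge q$. In case (ii), it is \eqref{eq:ky} with $N=k^2$ and $x=g/k\le1/2$.

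\medskip\noindent\textit{Step 2. The sampling rule.} Start with $N_0=\lfloor n/k_0\rfloor$ disjoint sets of size $k_0$, called the groups of level $0$. For $j=0,\dots,J-1$, arrange the $N_j$ groups of level $j$ in pairs, discarding one group if $N_j$ is odd. These groups have size $k=k_02^j$. For each pair $(A,A')$, reveal the $k^2$ entries between $A$ and $A'$. If their sum is at least $gk$, declare $A\cup A'$ a group of level $j+1$. Otherwise discard both groups.

No entry is revealed twice, and each row receives at most $k_0(2^J-1)\le d$ entries. We add steps with $\xi_t=s_t=\ell_t=0$ to make the horizon deterministic.

\medskip\noindent\textit{Step 3. The norm.} For a set $A$ with indicator vector $\one_A$, let $\lambda(A)=\one_A^\top X_T\one_A/|A|$. It vanishes for groups of level $0$. If two groups $A,A'$ of size $k$ are merged, with cross sum $S\ge gk$, then
$$
\lambda(A\cup A')=\frac{\lambda(A)+\lambda(A')}2+\frac Sk\ge\frac{\lambda(A)+\lambda(A')}2+g .
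$$
By induction, a group of level $J$ gives
$$
\|X_T\|\ge Jg=\sqrt{J\log n/20}\ge\tfrac17\sqrt{\log n\log d}.
$$

\medskip\noindent\textit{Step 4. Survival.} Let $n_j=N_0(q/8)^j$. Since $8^J\le(\log n)^3$ and $N_0\ge n/(2\log n)$, for every $j\le J$ we have
$$
n_j\ge\frac{n^{3/4}}{2(\log n)^4}\ge\sqrt n .
$$
By \eqref{eq:succ}, given the previous rounds, $N_{j+1}$ stochastically dominates a binomial variable with parameters $\lfloor N_j/2\rfloor$ and $q$. If $N_j\ge n_j$, its mean is at least $n_jq/4=2n_{j+1}$. The Chernoff bound then gives $N_{j+1}\ge n_{j+1}$ with conditional probability at least $1-e^{-\sqrt n/4}$. Hence a group of level $J$ exists with probability at least $1-Je^{-\sqrt n/4}\ge1-1/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bacry et al.(2018)]{BGM}
Bacry, E., Ga\"iffas, S. and Muzy, J.-F. (2018). Concentration inequalities for matrix martingales in continuous time. \textit{Probab. Theory Related Fields} 170. arXiv:1412.7705.

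\bibitem[Bandeira et al.(2023)]{BBvH}
Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \textit{Invent. Math.} 234.

\bibitem[Bandeira and van Handel(2016)]{BvH}
Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \textit{Ann. Probab.} 44.

\bibitem[Bhatia(1997)]{Bhatia}
Bhatia, R. (1997). \textit{Matrix Analysis}. Springer.

\bibitem[Brailovskaya and van Handel(2024)]{BrvH}
Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \textit{Geom. Funct. Anal.} 34.

\bibitem[de la Pe\~na and Gin\'e(1999)]{dlPG}
de la Pe\~na, V. H. and Gin\'e, E. (1999). \textit{Decoupling: From Dependence to Independence}. Springer.

\bibitem[Eldan(2013)]{Eldan}
Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \textit{Geom. Funct. Anal.} 23.

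\bibitem[Feige and Ofek(2005)]{FO}
Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. \textit{Random Structures Algorithms} 27.

\bibitem[Klein and Young(2015)]{KY}
Klein, P. and Young, N. E. (2015). On the number of iterations for Dantzig--Wolfe optimization and packing-covering approximation algorithms. \textit{SIAM J. Comput.} 44.

\bibitem[Lata{\l}a(2005)]{Latala}
Lata{\l}a, R. (2005). Some estimates of norms of random matrices. \textit{Proc. Amer. Math. Soc.} 133.

\bibitem[Lata{\l}a et al.(2018)]{LvHY}
Lata{\l}a, R., van Handel, R. and Youssef, P. (2018). The dimension-free structure of nonhomogeneous random matrices. \textit{Invent. Math.} 214.

\bibitem[Lei and Rinaldo(2015)]{LR}
Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in stochastic block models. \textit{Ann. Statist.} 43.

\bibitem[Martinez-Taboada and Ramdas(2026)]{MR}
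Martinez-Taboada, D. and Ramdas, A. (2026). Intrinsic dimension concentration inequalities for self-adjoint operators. arXiv:2602.13465.

\bibitem[Oliveira(2009)]{Oliveira}
Oliveira, R. I. (2009). Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600.

\bibitem[Pisier(1975)]{Pisier}
Pisier, G. (1975). Martingales with values in uniformly convex spaces. \textit{Israel J. Math.} 20.

\bibitem[Rakhlin and Sridharan(2017)]{RS}
Rakhlin, A. and Sridharan, K. (2017). On equivalence of martingale tail bounds and deterministic regret inequalities. In \textit{Conference on Learning Theory}.

\bibitem[Seginer(2000)]{Seginer}
Seginer, Y. (2000). The expected norm of random matrices. \textit{Combin. Probab. Comput.} 9.

\bibitem[Tropp(2011)]{Tropp11}
Tropp, J. A. (2011). Freedman's inequality for matrix martingales. \textit{Electron. Commun. Probab.} 16.

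\bibitem[Tropp(2026)]{Tropp26}
Tropp, J. A. (2026). Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.

\end{thebibliography}

\end{document}
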